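\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\title{Arithmetic degree of endomorphisms on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kawaguchi and Silverman predicted that arithmetic degrees are algebraic, and that they equal the dynamical degree on Zariski dense orbits. The first prediction fails for rational maps. We show that, for an endomorphism on an affine variety of any dimension with distinct cohomological Lyapunov multipliers, the arithmetic degree of every generic orbit is an algebraic number. It equals the dynamical degree unless a smaller multiplier comes from finitely many periodic valuations at infinity. We also prove the equality at integral points of $\SL_2$-character varieties.
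\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $U\subset\bb{A}^m$ be an affine variety of dimension $d\geq1$ over a number field $k$, and $f\colon U\to U$ a dominant endomorphism. Write $\lambda_0=1,\lambda_1,\dots,\lambda_d$ for its dynamical degrees, and put $\delta_f:=\lambda_1$. The ratios $\mu_i:=\lambda_i/\lambda_{i-1}$ satisfy
\[
\delta_f=\mu_1\geq\mu_2\geq\dots\geq\mu_d>0.
\]
They are the cohomological Lyapunov multipliers of Xie \cite{Xie2}. We call them the {\it multipliers} of $f$, and we call a multiplier {\it simple} if it occurs only once in this list.

Let $h$ be the absolute logarithmic Weil height. The {\it arithmetic degree} at $P\in U(\overline k)$ is
\[
\alpha_f(P):=\lim_{n\to\infty}\max\{h(f^n(P)),1\}^{1/n},
\]
provided that the limit exists. The following is part of a conjecture stated for all dominant rational self-maps.

\begin{conj}[{Kawaguchi--Silverman \cite[Conjecture 6]{KS1}}]\label{KS}
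The limit $\alpha_f(P)$ exists, and the following hold.
\begin{enumerate}
\item $\alpha_f(P)$ is an algebraic integer.
\item If the forward orbit of $P$ is Zariski dense, then $\alpha_f(P)=\delta_f$.
\end{enumerate}
\end{conj}

On a projective variety, an endomorphism acts linearly on the Picard group, and this gives (1) \cite{KS2}. For a birational map, $\alpha_f(P)$ can be transcendental \cite{BDJK,MW}. This paper concerns the case in between, which includes all polynomial maps. In place of the Picard group we use the fact that an orbit is unbounded at only finitely many places of $k$.

The orbit of $P$ is {\it generic} if each proper closed subset of $U$ contains $f^n(P)$ for only finitely many $n$. For automorphisms, every Zariski dense orbit is generic (Remark \ref{dml}). The dynamical Mordell--Lang conjecture predicts the same for all $f$.

By a {\it valuation} we mean a real valuation $w$ of $k(U)$ which is trivial on $k$. It is {\it at infinity} if $w(\phi)<0$ for some $\phi\in k[U]$. We put $(f_*w)(\phi):=w(\phi\circ f)$. We say that a number $\mu>0$ is {\it realized at infinity} over $k$ if there is a nonempty finite set $W$ of valuations at infinity such that
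\begin{itemize}
\item the map $w\mapsto\mu^{-1}f_*w$ permutes $W$, and
\item $\sum_{w\in W}w(\phi)\leq0$ for every nonzero $\phi\in k[U]$.
\end{itemize}

\begin{thm}\label{main1}
Let $P\in U(k)$ have generic orbit, and let $s$ be the number of places of $k$ at which the orbit is unbounded. Then $\alpha:=\alpha_f(P)$ is a multiplier of $f$. Assume that this multiplier is simple. Then:
\begin{enumerate}
\item $\alpha$ is realized at infinity over $k$ by a set of at most $s$ valuations, and this set depends only on $f$, $k$ and $\alpha$;
\item for some $1\leq t\leq s$, the number $\alpha^t$ is algebraic of degree at most $d$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor1}
\begin{enumerate}
\item If all multipliers of $f$ greater than $1$ are simple, then the arithmetic degree of every generic orbit is an algebraic number.
\item Assume that every multiplier in $[1,\delta_f)$ is simple and is not realized at infinity over any finite extension of $k$. Then $\alpha_f(P)=\delta_f$ for every $P\in U(\overline k)$ with generic orbit. This applies in particular if those multipliers are simple and transcendental.
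\item If $f$ is an automorphism and $d\leq3$, then $\alpha_f(P)$ is an algebraic number for every $P\in U(\overline k)$.
\end{enumerate}
\end{cor}

When the valuations at infinity are well understood, no assumption on the multipliers is needed. For a surface group or a free group $\Gamma$, let $U_\Gamma:=\Hom(\Gamma,\SL_2)/\!/\SL_2$ be its character variety.

\begin{thm}\label{main2}
Let $\varphi$ be an automorphism of a group $\Gamma$, and assume one of the following:
\begin{itemize}
\item $\Gamma$ is the fundamental group of a closed orientable surface of genus at least $2$, or
\item $\Gamma$ is free of finite rank at least $2$, and $\varphi$ is fully irreducible.
\end{itemize}
Let $f$ be the induced automorphism on $U_\Gamma$. Let $P\in U_\Gamma(k)$ be a point whose orbit is Zariski dense, and is bounded at all places of $k$ but one. Then $\alpha_f(P)=\delta_f$, and this number is the stretch factor of $\varphi$.
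\end{thm}

The boundedness condition holds for the character of any representation into $\SL_2(\bb Z)$, or into $\SL_2$ over the integers of an imaginary quadratic field. More generally, it holds for representations into any Fuchsian or Kleinian group derived from a quaternion algebra.

\begin{rmk}\label{results}
The closest earlier results are the following.
\begin{itemize}
\item Matsuzawa \cite{Mat} proved that the arithmetic degree of a generic orbit exists. Song, Xie and Yang \cite{SXY} proved that it is a multiplier for Zariski dense orbits of endomorphisms on projective varieties. The first assertion of Theorem \ref{main1} follows from the method of \cite{Xie2,Mat}, and we claim no novelty for it.
\item Conjecture \ref{KS} (2) was proved for plane polynomial maps of small topological degree by Jonsson and Wulcan \cite{JW}, and for monomial maps by Silverman \cite{Sil}. Lower bounds for cohomologically hyperbolic maps are given in \cite{MW,MX}.
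\item Dang and Favre \cite{DF} proved that $\delta_f$ is algebraic for polynomial maps whose first multiplier is simple. Abboud and Xie obtained such a result for affine varieties (see the account in \cite[Section 1]{Kuz}). Our passage from an eigenvaluation to algebraicity is that of \cite{DF}. The point of Theorem \ref{main1} is that an orbit produces an eigenvaluation for its own multiplier, whether or not this multiplier is the first.
\item Valuations attached to escaping sequences go back to Morgan and Shalen \cite{MS}. For plane polynomial maps, Xie \cite{Xie1} combined valuations at infinity with the product formula.
\end{itemize}
\end{rmk}

\begin{rmk}\label{limits}
These results fall short of Conjecture \ref{KS} for affine varieties. We prove algebraicity but not integrality. We do not treat repeated multipliers, for which Theorem \ref{main1} (1) can fail. For example, $(x,y)\mapsto(x^2y^{-1},xy^2)$ on $\bb G_m^2$ has multipliers $\sqrt5,\sqrt5$, and no iterate has an eigenvaluation at infinity, because no positive power of $2+\sqrt{-1}$ is real. We also leave open the case where a multiplier in $[1,\delta_f)$ is realized at infinity, and the case of Theorem \ref{main2} with several unbounded places.
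\end{rmk}

\subsection*{Notation}
Varieties are geometrically integral. The coordinates $z_1,\dots,z_m$ on $U$ are assumed to be nonzero functions. We let $X\subset\bb P^m$ be the closure of $U$, and $H$ its hyperplane class. The absolute values $\|\cdot\|_v$ of $k$ are normalized so that the product formula holds and $h(a_0:\dots:a_r)=\sum_v\log\max_j\|a_j\|_v$. For $P\in U(k)$ we write $P_n:=f^n(P)$ and $h_n:=h(P_n)$. For a finite set $I=\{\phi_1,\dots,\phi_r\}$ of nonzero regular functions, we put
\[
\psi_I:=(1:\phi_1:\dots:\phi_r)\colon U\longrightarrow\bb P^r.
\]

\subsection*{Outline of this paper}
Section \ref{recall} collects facts on degrees and heights. In Section \ref{ineq} we show that any two heights are asymptotically proportional along a generic orbit with simple multiplier. Section \ref{val} expresses the limits of their ratios by valuations. Sections \ref{pf1} and \ref{pf2} contain the proofs of Theorems \ref{main1} and \ref{main2}.

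\section{Dynamical degrees and heights}\label{recall}

Let $H_n$ be the pullback of $H$ by $f^n$. We compute with finitely many such classes at a time, on a smooth projective birational model of $X$ over which the relevant maps are morphisms. Each $H_n$ is big and base point free. We put
\[
\deg_p(f^n):=(H_n^p\cdot H_0^{d-p}),\qquad \lambda_p:=\lim_{n\to\infty}\deg_p(f^n)^{1/n}.
\]
The limits exist and form a log-concave sequence, and $\lambda_d$ is the topological degree \cite{DS,Dang}. The projection formula gives
\begin{equation}\label{proj}
(H_{N+n}^p\cdot H_N^{d-p})=\lambda_d^N\deg_p(f^n).
\end{equation}
We use the following two inequalities.

\begin{thm}\label{positivity}
Let $A,B,C$ be nef $\bb R$-divisors on a projective variety of dimension $e$.
\begin{enumerate}
\item {\rm(Siu; \cite[Theorem 2.2.15]{Laz})} If $(A^e)>e(A^{e-1}\cdot B)$, then $A-B$ is big.
\item {\rm(\cite{JL})} For $0\leq p\leq e$, we have
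\[
(B^e)(A^p\cdot C^{e-p})\leq\binom ep(A^p\cdot B^{e-p})(B^p\cdot C^{e-p}).
\]
\end{enumerate}
\end{thm}

The next lemma is a special case of \cite[Corollary 3.4]{Xie2}.

\begin{lem}\label{mixed}
For nonnegative integers with $p+r+q=d$, we have
\[
\lim_{N\to\infty}(H_{2N}^p\cdot H_N^r\cdot H_0^q)^{1/N}=\lambda_p\lambda_{p+r}.
\]
\end{lem}
\begin{proof}
Denote the intersection number by $J$. The case $p=0$ is the definition of $\lambda_r$, so assume $p\geq1$. By Bertini's theorem, general complete intersections of classes $H_N^r$ and $H_0^q$ are irreducible. Apply Theorem \ref{positivity} (2) on each of them with $(A,B,C)=(H_{2N},H_N,H_0)$. Using \eqref{proj}, we obtain
\begin{align*}
(H^d)\,J&\leq2^d\deg_p(f^N)\deg_{p+r}(f^N),\\
\deg_{p+r}(f^N)\deg_p(f^{2N})&\leq2^d\,J\deg_p(f^N).
\end{align*}
The assertion follows by taking $N$-th roots.
\end{proof}

For $\beta>0$ we put $g_\beta(p):=\lambda_p\beta^{-p}$, so that $g_\beta(p)/g_\beta(p-1)=\mu_p/\beta$. If $\beta$ is not a multiplier, then $g_\beta$ attains its maximum at exactly one $p$, namely the number of indices $j$ with $\mu_j>\beta$.

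\begin{lem}\label{big}
Let $\psi_1,\dots,\psi_l$ be morphisms from $U$ to projective spaces, and $B_j$ the pullback of the hyperplane class by $\psi_j$ to a common projective model. Assume that $\sum_jc_jB_j$ is big, where $c_j\in\bb R$. If $P$ has generic orbit, then $\sum_jc_j\,h(\psi_j(P_n))$ is bounded below.
\end{lem}
\begin{proof}
Bigness is an open condition and $h\geq0$, so we may decrease the $c_j$ slightly and assume that they are rational. Then a positive multiple of $\sum_jc_jB_j$ is linearly equivalent to an effective divisor. Its height is bounded below on a dense open subset \cite[Theorem B.3.2]{HS}, and this subset contains $P_n$ for all large $n$.
\end{proof}

\begin{rmk}\label{dml}
Let $f$ be an automorphism and $V\subset U$ a closed subset. By Bell's theorem \cite{Bell}, the set $\{n:P_n\in V\}$ is the union of a finite set and finitely many arithmetic progressions. If the orbit of $P$ is dense, then its part along any arithmetic progression is dense, because $U$ is irreducible. Hence a dense orbit of an automorphism is generic.
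\end{rmk}

\section{Some height inequalities along generic orbits}\label{ineq}

In this section and the next, $P\in U(k)$ has generic orbit. The points $P_n$ are distinct, so $h_n\to\infty$ by Northcott's theorem. Since $f$ is given by polynomials, we also have $h_{n+1}=O(h_n)$.

\begin{lem}\label{dichotomy}
The limit $\alpha:=\alpha_f(P)$ exists and is a multiplier. Moreover, let $\beta>0$ not be a multiplier. For every sufficiently large $N$, the following holds for all sufficiently large $n$:
\[
h_{n+N}\geq\beta^Nh_n\quad\text{if }\beta<\alpha,\qquad
h_{n+N}\leq\beta^Nh_n\quad\text{if }\beta>\alpha.
\]
\end{lem}
\begin{proof}
Put $A:=\beta^{-N}H_{2N}+\beta^NH_0$. Expanding and using Lemma \ref{mixed}, we get
\begin{align*}
\lim_{N\to\infty}(A^d)^{1/N}&=\beta^d\max_pg_\beta(p)^2,\\
\lim_{N\to\infty}(A^{d-1}\cdot H_N)^{1/N}&=\beta^d\max_pg_\beta(p)g_\beta(p+1).
\end{align*}
The second limit is strictly smaller than the first. By Theorem \ref{positivity} (1), $A-4H_N$ is big for all large $N$. Fix such an $N$, and put $a_n:=\beta^{-n}h_n$. By Lemma \ref{big} and $h_n\to\infty$, there is $n_0$ such that
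\[
a_{n+2N}+a_n\geq3a_{n+N},\qquad a_n>0\qquad(n\geq n_0).
\]

Consider the integers $n\geq n_0$ in one residue class modulo $N$. If $a_{n+N}\geq a_n$ for one of them, then $a_{n+2N}\geq2a_{n+N}$. By induction, the sequence at least doubles at every later step. Otherwise $a_{n+2N}<a_{n+N}$ for all of them, and hence $a_{n+N}\leq a_n/2$.

Since $a_{n+1}=O(a_n)$, if $a_n$ tends to $0$ on one residue class, then it does so on all of them. Therefore the same alternative holds on every class. That is, either $h_{n+N}\geq2\beta^Nh_n$ for all large $n$, or $h_{n+N}\leq\frac12\beta^Nh_n$ for all large $n$.

In both cases $\beta$ lies outside the interval $[\liminf h_n^{1/n},\limsup h_n^{1/n}]$, which is contained in $[1,\infty)$. So this interval consists of multipliers, and it is a single point. The last assertion follows from the two alternatives.
\end{proof}

\begin{prop}\label{ratio}
Assume that $\alpha=\alpha_f(P)$ is a simple multiplier. For every finite set $I$ of nonzero regular functions, the limit
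\[
\gamma(I):=\lim_{n\to\infty}\frac{h(\psi_I(P_n))}{h_n}
\]
exists. It depends only on $f$, $\alpha$ and $I$.
\end{prop}
\begin{proof}
Write $\alpha=\mu_i$. Fix $0<\beta_-<\alpha<\beta_+$ such that $\alpha$ is the only multiplier in $[\beta_-,\beta_+]$, and put
\[
L:=\beta_+^{-N}H_{2N}+H_N+\beta_-^NH_0.
\]
For $p+r+q=d$, Lemma \ref{mixed} gives
\[
\lim_{N\to\infty}\bigl((\beta_+^{-N}H_{2N})^p\cdot H_N^r\cdot(\beta_-^NH_0)^q\bigr)^{1/N}
=\beta_-^d\,g_{\beta_+}(p)\,g_{\beta_-}(p+r).
\]
As $\mu_i$ is simple, the right hand side is maximal only for $p=i-1$ and $p+r=i$. This forces $r=1$. The maximal term occurs in the expansion of $(L^d)$. Every term in the expansion of $(H_N^j\cdot L^{d-j})$ has $r\geq j$. Hence
\begin{equation}\label{small}
(H_N^j\cdot L^{d-j})=o\bigl((L^d)\bigr)\qquad(2\leq j\leq d,\ N\to\infty).
\end{equation}

Let $B_N$ be the pullback of the hyperplane class by $\psi_I\circ f^N$. Choose an integer $c$ such that the members of $I$ are polynomials of degree at most $c$ in the coordinates. Then $cH_N-B_N$ is linearly equivalent to an effective divisor, so
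\[
c_N:=\frac{(B_N\cdot L^{d-1})}{(H_N\cdot L^{d-1})}\in[0,c].
\]

Fix $T>0$. Let $B',B''$ be the two classes $B_N$ and $c_NH_N$, in either order. They are nef, and $(B'\cdot L^{d-1})=(B''\cdot L^{d-1})$. In an intersection of nef classes, replacing $B'$ or $B''$ by $cH_N$ does not decrease the value. By \eqref{small}, we therefore have
\begin{align*}
\bigl((L+TB')^d\bigr)&\geq(L^d)+dT(B'\cdot L^{d-1}),\\
d\bigl((L+TB')^{d-1}\cdot TB''\bigr)&=dT(B''\cdot L^{d-1})+o\bigl((L^d)\bigr).
\end{align*}
By Theorem \ref{positivity} (1), both classes $L\pm T(B_N-c_NH_N)$ are big for all large $N$.

Fix such an $N$, large enough that Lemma \ref{dichotomy} applies to $\beta_+$ and $\beta_-$. For large $n$, Lemma \ref{big} at the point $P_{n-N}$ gives
\[
T\bigl|h(\psi_I(P_n))-c_Nh_n\bigr|
\leq\beta_+^{-N}h_{n+N}+h_n+\beta_-^Nh_{n-N}+O(1)\leq3h_n+O(1).
\]
Thus, for every $T$ and all sufficiently large $N$,
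\[
\limsup_{n\to\infty}\left|\frac{h(\psi_I(P_n))}{h_n}-c_N\right|\leq\frac3T.
\]
It follows that the ratios converge, and that their limit equals $\lim_Nc_N$. The numbers $c_N$ do not involve $P$.
\end{proof}

\section{Valuations attached to an orbit}\label{val}

In this section the trivial valuation is allowed. For a valuation $w$ and a finite set $I$ of nonzero regular functions, put
\[
G_I(w):=\max\bigl(\{0\}\cup\{-w(\phi):\phi\in I\}\bigr),\qquad |w|:=G_{\{z_1,\dots,z_m\}}(w).
\]
Then $w$ is at infinity if and only if $|w|>0$.

\subsection{Construction of the valuations}
Write $f$ by polynomials. At all but finitely many places, their coefficients and the coordinates of $P$ are integral, and then every $P_n$ is integral. Hence the set $S$ of places at which the orbit is unbounded is finite. For the same reason, every $\phi\in k[U]$ satisfies
\begin{equation}\label{outside}
\sum_{v\notin S}\log\max\{1,\|\phi(P_n)\|_v\}=O(1).
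\end{equation}
Fix a nonprincipal ultrafilter $\omega$ on $\bb N$.

\begin{lem}\label{construction}
For $v\in S$, the formula
\[
w_v(\phi):=-\lim_\omega\frac{\log\|\phi(P_n)\|_v}{h_n}\qquad(\phi\in k(U)^\times)
\]
defines a valuation. These valuations have the following properties.
\begin{enumerate}
\item $\sum_{v\in S}G_I(w_v)=\lim_\omega h(\psi_I(P_n))/h_n$ for every $I$. In particular, $\sum_{v\in S}|w_v|=1$.
\item $\sum_{v\in S}w_v(\phi)\leq0$ for every nonzero $\phi\in k[U]$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\phi$ as a quotient of two regular functions. As the orbit is generic, neither vanishes at $P_n$ for large $n$. For such $n$,
\[
\bigl|\log\|\phi(P_n)\|_v\bigr|\leq h(\phi(P_n))=O(h_n).
\]
So $w_v$ is a homomorphism $k(U)^\times\to\bb R$. Since $h_n\to\infty$, it vanishes on $k^\times$, and the bound $\|a+b\|_v\leq2\max\{\|a\|_v,\|b\|_v\}$ gives the ultrametric inequality in the limit.

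By \eqref{outside}, the places outside $S$ contribute $O(1)$ to $h(\psi_I(P_n))$. This proves (1). By \eqref{outside} and the product formula, $\sum_{v\in S}\log\|\phi(P_n)\|_v$ is bounded below for large $n$. This proves (2).
\end{proof}

\subsection{Recovering valuations from heights}
Given a finite family of valuations, discard those which are not at infinity, and replace each class of positively proportional valuations by its sum. We call the result the {\it reduced set} of the family. This operation does not change the sums $\sum G_I(w)$.

\begin{lem}\label{unique}
Let $(w_a)$ and $(w'_b)$ be finite families of valuations. If $\sum_aG_I(w_a)=\sum_bG_I(w'_b)$ for every $I$, then they have the same reduced set.
\end{lem}
\begin{proof}
Let $\Sigma$ be the finite set of valuations $w/|w|$, where $w$ runs over the members at infinity of both families. Each reduced set has the form $\{c_ww:w\in\Sigma,\ c_w>0\}$ for some weights $c_w\geq0$. Let $e_w$ be the difference of the two weights at $w$. By assumption,
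\[
\sum_{w\in\Sigma}e_wG(w)=0
\]
for every $G$ in the $\bb Q$-vector space $\mathcal G$ of functions on $\Sigma$ spanned by the $G_I$.

Write $IJ$ for the set of products of a member of $I$ and a member of $J$. We have
\[
G_I+G_J=G_{I\cup J\cup IJ},\qquad\max\{G_I,G_J\}=G_{I\cup J}.
\]
Together with the identity $\max\{a-b,a'-b'\}=\max\{a+b',a'+b\}-(b+b')$, this shows that $\mathcal G$ is closed under maximum and minimum. It contains the constant function $1=|w|$.

For nonzero $\phi\in k[U]$, take $I=\{\phi z_1^l,\dots,\phi z_m^l\}$ with $l$ large. Then $G_I(w)=l-w(\phi)$ on $\Sigma$. Hence $\mathcal G$ separates the points of $\Sigma$.

Fix $w\in\Sigma$. For each $w'\neq w$, choose $G\in\mathcal G$ and $q\in\bb Q$ with $G(w')<q<G(w)$. The function $\max\{G-q,0\}$ is positive at $w$ and vanishes at $w'$. The minimum of these functions and the constant $1$ belongs to $\mathcal G$, and it is nonzero exactly at $w$. Therefore $e_w=0$.
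\end{proof}

\section{Proof of Theorem \ref{main1}}\label{pf1}

\begin{proof}[Proof of Theorem \ref{main1}]
The first assertion is contained in Lemma \ref{dichotomy}. Assume that $\alpha$ is simple. Let $W$ be the reduced set of the family $(w_v)_{v\in S}$. By Proposition \ref{ratio} and Lemma \ref{construction} (1),
\begin{equation}\label{represent}
\sum_{w\in W}G_I(w)=\gamma(I)\qquad\text{for every }I.
\end{equation}
In particular, $1\leq\#W\leq s$. By Lemma \ref{unique}, $W$ is determined by $\gamma$, and hence by $f$, $k$ and $\alpha$. The discarded valuations are nonnegative on $k[U]$. So Lemma \ref{construction} (2) gives $\sum_{w\in W}w(\phi)\leq0$ for nonzero $\phi\in k[U]$.

Apply Proposition \ref{ratio} to $\{z_1\circ f,\dots,z_m\circ f\}$. It shows that $h_{n+1}/h_n$ converges, and the limit must be $\alpha$. Put $f^*I:=\{\phi\circ f:\phi\in I\}$. Then
\[
\gamma(f^*I)=\lim_{n\to\infty}\frac{h(\psi_I(P_{n+1}))}{h_{n+1}}\cdot\frac{h_{n+1}}{h_n}=\alpha\,\gamma(I).
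\]
By \eqref{represent}, for every $I$ we get
\[
\sum_{w\in W}G_I(\alpha^{-1}f_*w)=\alpha^{-1}\gamma(f^*I)=\sum_{w\in W}G_I(w).
\]
By Lemma \ref{unique}, the reduced set of the family $(\alpha^{-1}f_*w)_{w\in W}$ is $W$. This family has exactly $\#W$ members, so none is discarded and no two are added together. Thus $w\mapsto\alpha^{-1}f_*w$ permutes $W$. This proves (1).

Take $w\in W$, and let $t\leq s$ be its period. Then
\[
w(\phi\circ f^t)=\alpha^tw(\phi)\qquad(\phi\in k(U)^\times).
\]
So multiplication by $\alpha^t$ preserves the $\bb Q$-subspace of $\bb R$ spanned by the values of $w$. This subspace is nonzero. Its dimension is at most $d$, because functions with $\bb Q$-linearly independent values are algebraically independent over $k$. The Cayley--Hamilton theorem now gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We may enlarge $k$ so that $P\in U(k)$. Parts (1) and (2) follow from Theorem \ref{main1} and $\alpha_f(P)\geq1$. For the last sentence of (2), note that the preceding paragraph shows that every number realized at infinity is algebraic.

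We prove (3). If $Z$ is closed and $f(Z)\subset Z$, then $f(Z)=Z$, because the descending chain $f^n(Z)$ stabilizes. Choose $t\geq1$ such that the closure $Z$ of the $f^t$-orbit of $P$ in $U_{\overline k}$ is minimal. Some power of $f^t$ preserves an irreducible component of $Z$ through $P$. By minimality, $Z$ is irreducible.

The bound $h_{n+1}=O(h_n+1)$ shows that $\alpha_f(P)$ exists if $\alpha_{f^t}(P)$ does, and that $\alpha_f(P)^t=\alpha_{f^t}(P)$. If $Z$ is a point, the arithmetic degree is $1$. Otherwise we replace $(U,f)$ by $(Z,f^t)$. The orbit is then generic by Remark \ref{dml}.

By Theorem \ref{main1}, it remains to treat the case where $\alpha>1$ is not simple. The product of the multipliers is $\lambda_d=1$. So $d=3$, and the multipliers are $\alpha,\alpha,\alpha^{-2}$. Since $\lambda_p(f^{-1})=\lambda_{d-p}(f)$, the multipliers of $f^{-1}$ are $\alpha^2,\alpha^{-1},\alpha^{-1}$. The closure of the $f^{-1}$-orbit of $P$ is $f$-invariant, so this orbit is also dense, and hence generic. Its arithmetic degree is at least $1$, so it equals the simple multiplier $\alpha^2$. By Theorem \ref{main1}, $\alpha^2$ is algebraic.
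\end{proof}

\section{Proof of Theorem \ref{main2}}\label{pf2}

We write $U=U_\Gamma$. It is irreducible; for surface groups see \cite{RBC}. For $a\in\Gamma$, let $t_a\in k[U]$ be its trace function. We have $t_a\circ f=t_{\varphi(a)}$. The group $\Gamma$ has a representation into $\SL_2(\bb R)$ under which every nontrivial element is hyperbolic. Hence
\begin{equation}\label{nonzero}
t_a^2-4\neq0\quad\text{in }k[U]\qquad(a\neq1).
\end{equation}
Since $t_a=2$ at the trivial representation, these $t_a$ are nonconstant.

Fix generators of $\Gamma$. Let $a_1,\dots,a_m$ be all nonempty products of distinct generators, in any order. The identities
\[
t_{a^{-1}b}=t_at_b-t_{ab},\qquad t_{abac}=t_{ab}t_{ac}-t_{bc^{-1}}
\]
show, by induction, that the trace of a word of length $l$ is a polynomial of degree at most $l$ in the $t_{a_j}$. We use $z_j:=t_{a_j}$ as coordinates.

We recall some facts on $\bb R$-trees. An action of $\Gamma$ is {\it very small} if
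\begin{itemize}
\item the pointwise stabilizer of each nondegenerate segment is cyclic,
\item no nontrivial element fixes a tripod, and
\item $a$ and $a^l$ have the same fixed set for all $a\neq1$ and $l\geq1$.
\end{itemize}

\begin{thm}\label{trees}
Let $\varphi$ be pseudo-Anosov or fully irreducible. Let $\sigma>1$ and $\sigma_->1$ be the stretch factors of $\varphi$ and $\varphi^{-1}$.
\begin{enumerate}
\item For $a\in\Gamma$, the conjugacy class of $\varphi^n(a)$ has word length $O(\sigma^n)$.
\item Let $\ell\neq0$ be the translation length function of a very small action of $\Gamma$ on an $\bb R$-tree. Then either $\ell\circ\varphi=\sigma_-^{-1}\ell$, or $\ell\circ\varphi^n$ converges projectively to a length function $\ell_+\neq0$ with $\ell_+\circ\varphi=\sigma\ell_+$.
\end{enumerate}
\end{thm}

For surface groups, Skora \cite{Sko} shows that $\ell$ comes from a measured lamination, and the assertions are then due to Thurston (see \cite{FLP}). For free groups, (1) follows from \cite{BH}. Part (2) is the theorem of Levitt and Lustig \cite{LL} on compactified outer space, whose points are the minimal very small actions up to scale (see \cite{Hor}).

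\begin{lem}\label{verysmall}
Let $w$ be a valuation at infinity with $w(\phi)\leq0$ for all nonzero $\phi\in k[U]$. Then $\ell(a):=2\max\{0,-w(t_a)\}$ is the length function of a very small action.
\end{lem}
\begin{proof}
Extend $w$ to an algebraic closure $K$ of $k(U)$. Choose $\rho\colon\Gamma\to\SL_2(K)$ with $\tr\rho(a)=t_a$. Then $\Gamma$ acts with length function $\ell$ on the Bruhat--Tits $\bb R$-tree of $(K,w)$ \cite{MS}. The points of this tree are the closed discs in $K$ of positive real radius.

Let $a\neq1$ be elliptic, that is, $w(t_a)\geq0$. Its eigenvalues $u^{\pm1}$ satisfy $w(u)=0$. By \eqref{nonzero} and the hypothesis on $w$, for every $l\geq1$ we have
\[
0\leq2w(u^{2l}-1)=w(t_{a^l}^2-4)\leq0.
\]
In a suitable coordinate, $a$ acts by $x\mapsto u^2x$. So $a^l$ fixes exactly the discs containing $0$. These form a line which does not depend on $l$. The powers of a non-elliptic element have no fixed point. This verifies the last two conditions.

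Now consider a nondegenerate segment. After a change of basis, it consists of discs centered at $0$. There are real numbers $r,r'$ with $r+r'>0$ such that every matrix $(x_{ij})$ fixing the segment pointwise satisfies
\[
w(x_{11})\geq0,\quad w(x_{22})\geq0,\quad w(x_{12})\geq r,\quad w(x_{21})\geq r'.
\]
Hence the residues of $x_{11}$ and $x_{22}$ are characters of the stabilizer. If $c\in\Gamma$ is a commutator of two elements of the stabilizer, then $t_c$ has residue $2$. The hypothesis on $w$ forces $t_c=2$, and so $c=1$ by \eqref{nonzero}. Thus the stabilizer is abelian, and abelian subgroups of $\Gamma$ are cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The orbit is generic by Remark \ref{dml}. In the surface case, we may replace $\varphi$ by its square, so that it preserves the orientation. If it is not pseudo-Anosov, a power of it fixes a nontrivial conjugacy class. The trace of this class is a nonconstant function invariant under an iterate of $f$, which contradicts the density of the orbit. So Theorem \ref{trees} applies in both cases.

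By Theorem \ref{trees} (1), $f^n$ is given by polynomials of degree $O(\sigma^n)$. Together with Lemma \ref{dichotomy}, this gives
\[
1\leq\alpha:=\alpha_f(P)\leq\delta_f\leq\sigma.
\]
Assume that $\alpha<\sigma$. Choose $\beta_\pm$, which are not multipliers, such that
\[
\sigma_-^{-1}<\beta_-<\alpha<\beta_+<\sigma.
\]

Since $h_n\to\infty$, the set $S$ consists of exactly one place. By Lemma \ref{construction}, its valuation $w$ satisfies the hypothesis of Lemma \ref{verysmall}. Let $\ell$ be the resulting length function. By Lemma \ref{construction} (1),
\[
\ell_j:=\max_{1\leq i\leq m}\ell(\varphi^j(a_i))=2\lim_\omega\frac{h_{n+j}}{h_n}.
\]
Hence Lemma \ref{dichotomy} provides an integer $N\geq1$ such that
\begin{equation}\label{between}
\beta_-^{jN}\leq\ell_{jN}/2\leq\beta_+^{jN}\qquad(j\geq0).
\end{equation}

The list $a_1,\dots,a_m$ contains the generators and the products of two distinct generators. By Serre's lemma, a nonzero length function cannot vanish on all of them. Therefore Theorem \ref{trees} (2) shows that $\ell_{j+1}/\ell_j$ tends to $\sigma_-^{-1}$ or to $\sigma$. Both possibilities contradict \eqref{between}. We conclude that $\alpha_f(P)=\delta_f=\sigma$.
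\end{proof}

\end{document}
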